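\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\pa}{\partial}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Generic singularities of improper affine spheres and\\
surfaces of constant Gaussian curvature: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\it Abstract}:
Ishikawa and Machida showed that generic geometric solutions to
$\Hess=\pm1$ and $K=\pm1$, together with their duals, have only cuspidal
edges and swallowtails. We prove this by applying Sard's theorem to
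explicit three-parameter deformations. For $K=\pm1$ these are Ribaucour
transformations close to the identity. The proof needs neither power series
nor stratifications, and the only existence theorem it uses is that of
Frobenius.
}

\section{Introduction.}

Fix a real number $c\neq0$, and consider the two equations
$$
\Hess=z_{xx}z_{yy}-z_{xy}^2=c,
\qquad
K=\frac{z_{xx}z_{yy}-z_{xy}^2}{(1+z_x^2+z_y^2)^2}=c
$$
for a surface $z=z(x,y)$. The first describes improper affine spheres, the
second surfaces of constant Gaussian curvature. The classical theorems of
J\"ogens, Liebmann and Hilbert leave little room for regular global solutions.
One therefore admits singularities, and lifts each equation to a contact
manifold $M$ with two Legendrian fibrations $\pi_1,\pi_2$.

For $\Hess=c$, take $M=\R^5$ and
$$
\theta=dz-p\,dx-q\,dy,\qquad \omega=c\,dx\wedge dy-dp\wedge dq,
$$
$$
\pi_1=(x,y,z),\qquad \pi_2=(p,q,px+qy-z).
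$$
For $K=c$, take $M=\R^3\times S^2$, with points $(\bx,\bn)$, and
$$
\theta=\bn\cdot d\bx,\qquad
\omega=\sum_{\rm cyclic}n_1\,(c\,dx_2\wedge dx_3-dn_2\wedge dn_3),
$$
$$
\pi_1=\bx,\qquad \pi_2=(\bx\cdot\bn,\bn).
$$
A {\it geometric solution} is a $C^\infty$ immersion $f:N^2\to M$ with
$f^*\theta=0$ and $f^*\omega=0$. The front $\pi_1\circ f$ is the solution
surface, and $\pi_2\circ f$ is its dual. Our subject is the main theorem of
\cite{IM}, stated there for $c=\pm1$.

\begin{Th}[Ishikawa--Machida]\label{main}
Let $f:N\to M$ be a geometric solution to $\Hess=c$ or to $K=c$, and let
$w_0\in N$. Then there are a neighborhood $U$ of $w_0$ and geometric solutions
$f_j:U\to M$ to the same equation, converging to $f|_U$ in the $C^\infty$
topology, such that at every point of $U$ the pair
$(\pi_1\circ f_j,\pi_2\circ f_j)$ has one of the following types:
\begin{center}
\begin{tabular}{rlrl}
{\rm (i)} & (immersion, immersion), &
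{\rm (ii)} & (cuspidal edge, cuspidal edge),\\
{\rm (iii)} & (swallowtail, cuspidal edge), &
{\rm (iv)} & (cuspidal edge, swallowtail).
\end{tabular}
\end{center}
\end{Th}

The proof in \cite{IM} computes Taylor expansions of solutions and stratifies
a six-dimensional space of coefficients. For $K=c$ it prolongs the equation to
fourth order, replaces the Cauchy data by Taylor polynomials, and applies the
Cauchy--Kovalevskaya theorem. Jets and transversality also underlie the work
of Brander and Tari \cite{BT1,BT2} on one-parameter families of such surfaces.

The present proof is simpler for two reasons.

First, both fronts are governed by a single function $\lambda$, and it is
enough to move the value and the two first derivatives of $\lambda$. Sard's
theorem then supplies all the required conditions on second derivatives, so
these are never computed.

Second, the three parameters needed for this can be written down. For $K=c$
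they are the initial values of an integrable linear system. No Cauchy problem
is solved, and the sign of $c$ plays no role. Moreover the domain $U$ is fixed
from the start. The Cauchy--Kovalevskaya theorem alone does not ensure this
when $K=-1$ and $f$ is not analytic; for that case \cite{IM} indicates an
alternative through the sine-Gordon equation.

\begin{Rem}{\rm
Ribaucour transformations preserving constant curvature are classical and go
back to Bianchi. See \cite{CFT} for a modern treatment, \cite{DT} for the
vector notation, and \cite{SK} for a form that treats the surface and its Gauss
map together. They have been extended to frontals in \cite{ST} and to improper
affine maps in \cite{MMT}. We verify every formula that we use. Removing
degenerate singularities by moving in a geometric family has a precedent in the
parallel flat fronts of \cite{KRSUY}. The coordinates and the polynomial
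perturbation in \S\ref{affine} are adapted from \cite{IM}. What appears to be
new is the use of Ribaucour transformations near the identity as the
perturbations in a genericity argument.
}\end{Rem}

As in \cite{IM}, we say that $\pi\circ f$ is a {\it cuspidal edge}, or a
{\it swallowtail}, at a point if the germ of $f$ there is Legendre equivalent
to the Legendrian lift of
$$
\left(u,\ v^2,\ \tfrac23v^3\right),\quad\mbox{respectively}\quad
\left(u,\ v^3+uv,\ \tfrac34v^4+\tfrac12uv^2\right).
$$
Here Legendre equivalence allows a diffeomorphism of the source and a
contactomorphism taking fibers to fibers.

In \S\ref{criterion} we reduce Theorem \ref{main} to a rank condition on a
deformation. We construct the deformation for $\Hess=c$ in \S\ref{affine}, and
for $K=c$ in \S\ref{curvature}.

\section{A criterion for a deformation to be generic.}\label{criterion}

To a geometric solution $f$ we attach two $1$-forms $A,B$ with values in a
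bundle $E$ of Euclidean planes:
$$
\begin{array}{llll}
A=d(x,y), & B=d(p,q), & E=\R^2 & \mbox{for }\Hess=c,\\
A=d\bx, & B=d\bn, & E=\bn^\perp & \mbox{for }K=c.
\end{array}
$$
Along $f$ we have $dz=(p,q)\cdot A$ and $d(px+qy-z)=(x,y)\cdot B$ in the first
case, and $d(\bx\cdot\bn)=\bx\cdot B$ in the second. So $d(\pi_1\circ f)$ and
$d(\pi_2\circ f)$ are $A$ and $B$ followed by injective bundle maps. Since $f$
is an immersion annihilating $d\theta$ and $\omega$, we have
\begin{equation}\label{AB}
\ker A\cap\ker B=0,\qquad AX\cdot BY=AY\cdot BX,\qquad
BX\wedge BY=c\,AX\wedge AY
\end{equation}
for all tangent vectors $X,Y$ at a point.

By the last relation, $A$ and $B$ are injective at the same points. If $w_0$ is
such a point, then $f$ itself is of type (i) near $w_0$. {\it From now on we
assume that neither is injective at $w_0$.}

\begin{Lem}\label{basis}
There is a basis $X_0,Y_0$ of $T_{w_0}N$ such that $AY_0=BX_0=0$ and
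$AX_0,BY_0$ are orthonormal.
\end{Lem}

\Proof
Take nonzero $Y_0\in\ker A$ and $X_0\in\ker B$. By (\ref{AB}), they are
independent, and $AX_0,BY_0$ are nonzero and orthogonal. Now rescale.
\QED

We quote one result from singularity theory: the criterion of
\cite[Proposition 1.3]{KRSUY}, in the form given in
\cite[Corollary 2.5]{SUY}.

\begin{Prop}\label{recognition}
Let $g=\pi\circ f$ be the front of a Legendrian surface. Suppose that, in local
coordinates, $g_u\times g_v$ is a function $\lambda$ times a nowhere zero
smooth vector. Let $\eta$ be a nowhere zero vector field with $dg(\eta)=0$ on
$\{\lambda=0\}$. At a zero of $\lambda$, the front is a cuspidal edge if
$\eta\lambda\neq0$, and a swallowtail if $\eta\lambda=0$ and
$d\lambda\wedge d(\eta\lambda)\neq0$.
\end{Prop}

The condition $\eta\eta\lambda\ne0$, also listed in \cite{SUY}, follows from
the two swallowtail conditions above. The result is stated there for
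right-left equivalence. This gives Legendre equivalence, because a
diffeomorphism of the target lifts to a contactomorphism, and a front whose
regular points are dense determines its Legendrian lift.

Let $X,Y$ be a frame of vector fields on $U$. We call a function $\lambda$ an
{\it identifier} of $f$ for this frame if
$$
AY=\lambda a,\qquad BX=\lambda b,
$$
where $(AX,a)$ and $(BY,b)$ are smooth frames of $E$. Then both fronts are
singular exactly on $\{\lambda=0\}$. Proposition \ref{recognition} applies to
$\pi_1\circ f$ with $\eta=Y$, and to $\pi_2\circ f$ with $\eta=X$.

\begin{Lem}\label{sard}
Let $T\subset\R^3$ be open. Let $f_t:U\to M$, $t\in T$, be geometric solutions
with identifiers $\lambda_t$ for one frame $X,Y$, where $\lambda_t(w)$ is smooth
in $(w,t)$. Suppose that
$$
t\longmapsto(\lambda_t,X\lambda_t,Y\lambda_t)(w)
$$
has rank $3$ at $t$ whenever $\lambda_t(w)=0$. Then, for almost every $t\in T$,
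the solution $f_t$ has one of the types {\rm (i)--(iv)} at every point of $U$.
\end{Lem}

\Proof
The origin is a regular value of both maps $(\lambda_t,Y\lambda_t)$ and
$(\lambda_t,X\lambda_t)$ from $U\times T$ to $\R^2$. Apply Sard's theorem to the
projections of their zero sets to $T$. For almost every $t$, the origin is then
a regular value of both maps restricted to $U\times\{t\}$. Fix such a $t$.

Where $\lambda_t\neq0$ we have (i). At a zero of $\lambda_t$ where $X\lambda_t$
and $Y\lambda_t$ are nonzero we have (ii). At a zero where $Y\lambda_t=0$,
regularity says that $d\lambda_t\wedge d(Y\lambda_t)\neq0$. Hence
$\pi_1\circ f_t$ is a swallowtail. Also $d\lambda_t\neq0$, which forces
$X\lambda_t\neq0$, so $\pi_2\circ f_t$ is a cuspidal edge. This is (iii).
Exchanging $X$ and $Y$ gives (iv).
\QED

To prove Theorem \ref{main} it therefore suffices to find a family $f_t(w)$,
smooth near $(w_0,0)$ and with $f_0=f$, that satisfies the hypothesis of Lemma
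\ref{sard} on a small disc $U$ around $w_0$, for an open set $T$ having $0$ in
its closure. Indeed, good parameters then accumulate at $0$, and $f_t\to f$
uniformly on $U$ with all derivatives. We write $t=(t_0,t_1,t_2)$.

\section{Deformations of improper affine spheres and their duals.}
\label{affine}

Applying one orthogonal transformation to both $(x,y)$ and $(p,q)$ preserves
the equation $\Hess=c$ and both fibrations. So in Lemma \ref{basis} we may
assume $AX_0=(1,0)$ and $BY_0=(0,1)$. Then $u=x$, $v=q$ are coordinates near
$w_0$. For any solution with $x=u$ and $q=v$,
$$
A\pa_u=(1,y_u),\quad A\pa_v=(0,y_v),\quad
B\pa_u=(p_u,0),\quad B\pa_v=(p_v,1),
$$
and (\ref{AB}) gives $p_u=c\,y_v$. Thus $\lambda=y_v$ is an identifier for the
frame $\pa_u,\pa_v$.

Put
$$
P(x,q)=\frac{t_0}{2}(cx^2-q^2)+\frac{t_1}{6}(cx^3-3xq^2)
+\frac{t_2}{6}(3cx^2q-q^3),
$$
and define a diffeomorphism of $\R^5$ by
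$$
\Phi_t(x,y,z,p,q)=(x,\ y-P_q,\ z+P-qP_q,\ p+P_x,\ q).
$$
Then $\Phi_t^*\theta=\theta$ and
$\Phi_t^*\omega=\omega-(P_{xx}+cP_{qq})\,dx\wedge dq=\omega$. Hence
$f_t=\Phi_t\circ f$ is a geometric solution, again with $x=u$ and $q=v$. Its
identifier is
$$
\lambda_t=\lambda+t_0+t_1u+t_2v .
$$
The Jacobian of $(\lambda_t,\pa_u\lambda_t,\pa_v\lambda_t)$ with respect to $t$
is $1$. Lemma \ref{sard}, with $T=\R^3$, proves Theorem \ref{main} for
$\Hess=c$.

\section{Deformations of surfaces of constant Gaussian curvature and their
duals.}\label{curvature}

Let $f=(\bx,\bn)$ be a geometric solution to $K=c$. We begin with its principal
directions, which are smooth across the singular set.

\begin{Lem}\label{principal}
Near $w_0$ there are a frame $X,Y$, a frame $e_1,e_2$ of $\bn^\perp$ that is
orthonormal at $w_0$, and a function $\lambda$ vanishing at $w_0$, such that
$$
d\bx(X)=e_1,\qquad d\bx(Y)=\lambda e_2,\qquad
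d\bn(X)=c\lambda e_1,\qquad d\bn(Y)=e_2 .
$$
\end{Lem}

\Proof
By Lemma \ref{basis}, $A+B$ is invertible near $w_0$, and $(A+B)^{-1}A$ has at
$w_0$ the simple eigenvalues $1,0$, with eigenvectors $X_0,Y_0$. Extend these
to smooth eigenvector fields $X,Y$. Then $BX=\kappa AX$ and $AY=\lambda BY$ for
smooth functions $\kappa,\lambda$ vanishing at $w_0$. Put $e_1=AX$ and
$e_2=BY$. The last relation of (\ref{AB}) gives $\kappa=c\lambda$.
\QED

Next we solve the linear system of the Ribaucour transformation. Put
$k=(1+t_1^2+t_2^2)/(1-ct_0^2)$.

\begin{Lem}\label{system}
There are a function $\Omega$ and an $\R^3$-valued function $\xi$, smooth in
$(w,t)$ near $(w_0,0)$, such that, with $W=\xi\cdot\bn$ and for each fixed $t$,
\begin{equation}\label{linear}
d\Omega=\xi\cdot d\bx,\qquad d\xi=k\,(W\,d\bn-c\,\Omega\,d\bx),
\end{equation}
and $(\Omega,\xi)=(t_0,\ \bn+t_1e_1+t_2e_2)$ at $w_0$. They satisfy
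\begin{equation}\label{integral}
dW=\xi\cdot d\bn,\qquad |\xi|^2=k\,(W^2-c\,\Omega^2).
\end{equation}
For $t=0$ we have $(\Omega,\xi)\equiv(0,\bn)$.
\end{Lem}

\Proof
The system (\ref{linear}) gives $\bn\cdot d\xi=0$, hence $dW=\xi\cdot d\bn$. In
coordinates $u,v$, the mixed derivatives computed from the system satisfy
\begin{align*}
(\Omega_u)_v-(\Omega_v)_u&=kW\,(\bx_u\cdot\bn_v-\bx_v\cdot\bn_u),\\
(\xi_u)_v-(\xi_v)_u
&=k\,\bigl(W_v\bn_u-W_u\bn_v-c\,(\Omega_v\bx_u-\Omega_u\bx_v)\bigr)\\
&=k\,\xi\times(\bn_u\times\bn_v-c\,\bx_u\times\bx_v).
\end{align*}
Both vanish by (\ref{AB}). The Frobenius theorem gives a unique solution with
the prescribed initial value, depending smoothly on $t$. Next,
$\xi\cdot d\xi=k\,(W\,dW-c\,\Omega\,d\Omega)$, so
$|\xi|^2-k(W^2-c\,\Omega^2)$ is constant in $w$. It vanishes at $w_0$ by the
choice of $k$. Finally, for $t=0$ we have $k=1$, and $(0,\bn)$ solves
(\ref{linear}).
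\QED

Define $f_t=(\bx_t,\bn_t)$ by
$$
\bx_t=\bx-\frac{2\Omega}{|\xi|^2}\,\xi,\qquad
\bn_t=\frac{2W}{|\xi|^2}\,\xi-\bn .
$$
Then $f_0=f$. Put
$$
h=\frac{\Omega}{W},\qquad s(h)=\frac{2h}{1+ch^2},\qquad
\rho=\frac{1+ch^2}{1-ch^2}.
$$
We work near $(w_0,0)$, where $W$ and $|\xi|$ are close to $1$, and $h$ and
$\lambda$ are close to $0$.

\begin{Lem}\label{transform}
The map $f_t$ is a geometric solution to $K=c$, and $\lambda_t=\lambda-s(h)$ is
an identifier of $f_t$ for the frame $X,Y$.
\end{Lem}

\Proof
Let $R$ be the reflection in the plane $\xi^\perp$. Then $\bn_t=-R\bn$ is a
unit vector, and $d(\xi/|\xi|^2)=R\,d\xi/|\xi|^2$. By (\ref{linear}) and
(\ref{integral}),
$$
\frac{W\,d\xi}{|\xi|^2}=\frac{d\bn-ch\,d\bx}{1-ch^2}.
$$
Using $d\Omega=\xi\cdot d\bx$ and $dW=\xi\cdot d\bn$, we obtain
\begin{align*}
d\bx_t&=R\Bigl(d\bx-\frac{2\Omega\,d\xi}{|\xi|^2}\Bigr)
=\rho\,R\,(d\bx-s\,d\bn),\\
d\bn_t&=R\Bigl(\frac{2W\,d\xi}{|\xi|^2}-d\bn\Bigr)
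=\rho\,R\,(d\bn-cs\,d\bx).
\end{align*}
The vectors $\tilde e_i=\rho Re_i$ form a frame of $\bn_t^\perp$. With
$m=1-cs\lambda\neq0$, Lemma \ref{principal} gives
$$
d\bx_t(X)=m\tilde e_1,\quad d\bx_t(Y)=\lambda_t\tilde e_2,\quad
d\bn_t(X)=c\lambda_t\tilde e_1,\quad d\bn_t(Y)=m\tilde e_2 .
$$
These formulas show that $f_t$ is an immersion annihilating $\theta$ and
$\omega$, with identifier $\lambda_t$.
\QED

It remains to check the rank condition of Lemma \ref{sard}. Put
$\tau_i=\xi\cdot e_i/W$. At $w_0$ we have $(h,\tau_1,\tau_2)=t$. Hence there are
a disc $U$ around $w_0$ and a number $\delta>0$ such that the Jacobian matrix
$J=\pa(h,\tau_1,\tau_2)/\pa t$ satisfies
$$
\|J-I\|<\tfrac12\qquad\mbox{on } U\times\{|t|<\delta\}
$$
in the operator norm. In particular $J$ is invertible. Since $h\equiv0$ for
$t=0$, the same bound gives $|h-t_0|\le|t|/2$. Therefore $h>0$ on $U\times T$,
where
$$
T=\{\,t\in\R^3 : |t|<\delta,\ |t|<2t_0\,\}.
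$$
This set is open and has $0$ in its closure.

From $dh=\xi\cdot(d\bx-h\,d\bn)/W$ and Lemma \ref{principal} we get
\begin{equation}\label{dh}
Xh=(1-c\lambda h)\,\tau_1,\qquad Yh=(\lambda-h)\,\tau_2 .
\end{equation}
With $s'=2(1-ch^2)/(1+ch^2)^2\neq0$, it follows that
$$
(\lambda_t,\ X\lambda_t,\ Y\lambda_t)=
\bigl(\lambda-s,\ \ X\lambda-s'(1-c\lambda h)\,\tau_1,\ \
Y\lambda-s'(\lambda-h)\,\tau_2\bigr).
$$
Fix $w\in U$, so that $\lambda$, $X\lambda$ and $Y\lambda$ are constants. The
Jacobian matrix of the right-hand side with respect to $(h,\tau_1,\tau_2)$ is
triangular, with diagonal entries
$$
-s',\qquad -s'(1-c\lambda h),\qquad -s'(\lambda-h).
$$
Where $\lambda_t=0$ we have $\lambda=s(h)$, and then
$$
1-c\lambda h=1/\rho\neq0,\qquad \lambda-h=h/\rho\neq0 .
$$
Since $J$ is invertible, the rank with respect to $t$ is $3$. Lemma \ref{sard}
now proves Theorem \ref{main} for $K=c$.
\QED

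\begin{Rem}{\rm
The restriction to $T$ has a geometric reason. For the solution
$\bx=(u,0,0)$, $\bn=(0,\cos v,\sin v)$ we have $\lambda\equiv0$. By (\ref{dh}),
if $h$ vanishes at one point, then it vanishes along the whole integral curve
of $Y$ through that point, and $\bx_t$ collapses this curve. Keeping $h>0$
excludes such singularities.
}\end{Rem}

\begin{thebibliography}{99}

\bibitem{BT1}
D. Brander, F. Tari,
{\it Families of spherical surfaces and harmonic maps},
arXiv:1709.00984.

\bibitem{BT2}
D. Brander, F. Tari,
{\it Wave maps and constant curvature surfaces: singularities and
bifurcations}, arXiv:1911.06856.

\bibitem{CFT}
A. V. Corro, W. Ferreira, K. Tenenblat,
{\it Ribaucour transformations for constant mean curvature and linear
Weingarten surfaces}, Pacific J. Math. {\bf 212} (2003), no.~2.

\bibitem{DT}
M. Dajczer, R. Tojeiro,
{\it Commuting Codazzi tensors and the Ribaucour transformation for
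submanifolds}, Results Math. {\bf 44} (2003), 258--278.

\bibitem{IM}
G. Ishikawa, Y. Machida,
{\it Singularities of improper affine spheres and surfaces of constant Gaussian
curvature}, Internat. J. Math. {\bf 17} (2006), 269--293; arXiv:math/0502154.

\bibitem{KRSUY}
M. Kokubu, W. Rossman, K. Saji, M. Umehara, K. Yamada,
{\it Singularities of flat fronts in hyperbolic space},
Pacific J. Math. {\bf 221} (2005), 303--351; arXiv:math/0401110.

\bibitem{MMT}
A. Mart\'{\i}nez, F. Mil\'an, K. Tenenblat,
{\it Ribaucour type transformations for the Hessian one equation},
Nonlinear Anal. {\bf 112} (2015), 147--155.

\bibitem{ST}
K. Saji, K. Teramoto,
{\it Behavior of principal curvatures of frontals near non-front singular
points and their application}, arXiv:2003.07256.

\bibitem{SUY}
K. Saji, M. Umehara, K. Yamada,
{\it $A_k$ singularities of wave fronts},
Math. Proc. Cambridge Philos. Soc. {\bf 146} (2009), 731--746;
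arXiv:0804.0701.

\bibitem{SK}
W. K. Schief, B. G. Konopelchenko,
{\it On the unification of classical and novel integrable surfaces:
I. Differential geometry}, arXiv:nlin/0104036.

\end{thebibliography}

\end{document}
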